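\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Kc}{\mathcal K}
\newcommand{\bA}{\mathbf A}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\q}{$\quad\bullet$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Weak diagonalization over continuous fields of $C^*$-algebras
with higher-dimensional base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A compact strictly positive operator on the standard Hilbert module over a
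tracial $C^*$-algebra $\A$ can be diagonalized over the weak closure of $\A$.
One says that $\A$ admits weak diagonalization if the ordered
``eigenvalues'' can always be chosen in $\A$ itself. Manuilov studied this
property for continuous fields of certain real rank zero algebras over an
interval or a circle, and conjectured that the dimension of the base is
irrelevant.

We find the exact range of dimensions in which the conjecture holds. For simple
monotracial fibers with strict comparison, weak diagonalization is equivalent
to a local condition on projections, provided that the base is
finite-dimensional and the matrix fibers lie over a set of dimension at most
three. Nothing is assumed about real rank or $K$-theory. For Manuilov's fibers,
which need not be simple, the same criterion holds in dimension at most two.
Examples show that none of the three restrictions on dimension can be relaxed,
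and that the local condition is needed even over an interval.

On the way we replace the bound $C\delta^{1/4}$ in Manuilov's homotopy lemma
for almost commuting operators by the optimal bound $C\delta$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Throughout, $X$ is a compact metrizable space and $\A$ is the unital
$C^*$-algebra of sections of a continuous field of unital $C^*$-algebras
$A(x)$, $x\in X$. Each fiber carries a faithful tracial state $\tau_x$, and
$x\mapsto\tau_x(a(x))$ is continuous for every $a\in\A$. We write $B(x)$ for
the weak closure of $A(x)$ in the GNS representation of $\tau_x$, and $T_x$ for
its center-valued trace.

By a {\em measure} we mean a Borel probability measure $\mu$ on $X$ with full
support. It gives a faithful trace $\overline\tau=\int\tau_x\,d\mu$ on $\A$ and
a finite $W^*$-algebra $\bA\supset\A$, with center-valued trace $T$. Traces are
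extended to matrices without normalization, so the unit $1_n$ of $M_n(\A)$ has
trace $n$.

V.~M.~Manuilov \cite{M3} considered fibers with the following properties.
\begin{itemize}
\item[(M)] $RR(A(x))=0$ and $tsr(A(x))=1$; all corners $pA(x)p$ have connected
unitary groups; the ordered group $K_0(A(x))$ embeds in $K_0(B(x))$ as a
sublattice.
\end{itemize}
Theorem 3.1 of \cite{M3} asserts that such fields over an interval or a circle
admit weak diagonalization (Definition \ref{wd} below). In the introduction to
that paper it is conjectured that the same is true in any dimension.

We show that the answer depends on the fibers. First, a local condition (P) on
projections, stated in Section \ref{main}, is necessary. It follows from (M)
when the $B(x)$ are factors. In general it does not, and it has to be added to
\cite[Theorem 3.1]{M3} (see Section \ref{ex1}). For fields satisfying (M) and
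(P) we obtain the following.

\begin{center}
\begin{tabular}{l|l|l}
the algebras $B(x)$ & always true for & counterexample\\ \hline
arbitrary & $\dim X\le2$ & $\dim X=3$\\
factors & $\dim X\le3$ & $\dim X=4$\\
${\rm II}_1$ factors & $\dim X<\infty$ & $\dim X=\infty$
\end{tabular}
\end{center}

\noindent
In the last two lines (M) can be replaced by strict comparison with respect to
a unique trace. Thus the fibers may have nonzero $K_1$, or no nontrivial
projections at all.

Section \ref{diag} reduces weak diagonalization to a statement about spectral
distributions in the fibers. Section \ref{ac} treats almost commuting
operators. The main result, Theorem \ref{mainthm}, is proved in Section
\ref{main}, and Section \ref{ex} contains the counterexamples.

\section{Weak diagonalization on Hilbert $C^*$-modules}\label{diag}

Let $\Kc$ be the compact operators on $\ell^2$. Then $\Sc=\A\otimes\Kc$ is the
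algebra of compact operators on the standard Hilbert module $H_\A$. A positive
$K\in\Sc$ is called {\em strictly positive} if its kernel projection in
$\bA\overline\otimes B(\ell^2)$ is zero. A sequence of positive elements
$\lambda_i$ of a $W^*$-algebra is {\em ordered} if
$u^*\lambda_iu\ge\lambda_{i+1}$ for all $i$ and all unitaries $u$.

Kadison \cite{Kad} diagonalized normal matrices over $W^*$-algebras, and Grove
and Pedersen \cite{GP} found the obstructions to doing so over $C(X)$. For
compact operators we use the following result, in which the columns of $U$ are
the ``eigenvectors''.

\begin{thm}[Manuilov \cite{M1}]\label{W}
For every strictly positive $K\in\Sc$ there are a unitary
$U\in\bA\overline\otimes B(\ell^2)$ and an ordered sequence of
``eigenvalues'' $\lambda_i\in\bA$ with $U^*KU=\diag\{\lambda_i\}$.
\end{thm}

\begin{dfn}[\cite{M3}]\label{wd}
$\A$ admits weak diagonalization for the measure $\mu$ if, for every strictly
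positive $K\in\Sc$, the $\lambda_i$ can be chosen in $\A$.
\end{dfn}

For a single algebra of real rank zero this property was studied in \cite{M2}.
Among related later results, the Cuntz semigroup of certain fields over
one-dimensional spaces is computed in \cite{ABP}, and selfadjoint elements with
prescribed spectral distributions in simple $\mathcal Z$-stable algebras are
constructed in \cite{TW}. We know of no earlier treatment of the conjecture
of \cite{M3}.

For selfadjoint $a$ put
$$P_t(a)=\chi_{(t,\infty)}(a),\qquad D_a(t)=T(P_t(a)),$$
with $T_x$ in place of $T$ if $a$ lies in a fiber. If $\norm{a-b}\le s$, then
$P_{t+s}(a)\wedge(1-P_t(b))=0$. This gives Weyl's inequalities
\begin{equation}\label{weyl}
P_{t+s}(a)\precsim P_t(b),\qquad 1-P_t(b)\precsim1-P_{t+s}(a)
\end{equation}
in the ambient $W^*$-algebra.

Let $K\in\Sc_+$ and let $f\ge0$ be continuous and zero near $0$. If
$K'\in M_m(\A)_+$ and $\norm{K-K'}<t$, then $(K-t)_+=r^*K'r$ for some $r\in\Sc$
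\cite[Lemma 2.2]{KR}. Hence
\begin{equation}\label{ped}
f(K)=w^*w\quad\mbox{for some $m$ and some }w\in1_m\Sc .
\end{equation}
In particular $\tau_x(f(K(x)))$ is continuous in $x$. So for $t>0$ the function
$\tau_x(P_t(K(x)))$ is lower semicontinuous,
$\tau_x(\chi_{[t,\infty)}(K(x)))$ is upper semicontinuous, and $D_{K(x)}(t)$ is
bounded uniformly in $x$. We also use freely that finite chains of projections,
and equivalences between projections, extend from a fiber to a neighborhood.

\begin{lem}\label{ord}
Let $\lambda_i$ be positive elements of a finite $W^*$-algebra such that
$D(t)=\sum_iD_{\lambda_i}(t)$ is bounded for each $t>0$. The sequence is
ordered if and only if
\begin{equation}\label{slice}
D_{\lambda_i}(t)=\min\{1,(D(t)-i+1)_+\}\qquad(i\ge1,\ t>0).
\end{equation}
\end{lem}

\pf Formula (\ref{slice}) says that
$D_{\lambda_{i+1}}(t)(1-D_{\lambda_i}(t))=0$ for all $i,t$, that is,
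$P_t(\lambda_{i+1})$ and $1-P_t(\lambda_i)$ have orthogonal central supports.
If so, $P_t(\lambda_{i+1})\le P_t(u^*\lambda_iu)$ for every unitary $u$, and we
integrate over $t$. If not, then for some $i,t,u$ the projections
$P_t(\lambda_{i+1})$ and $1-P_t(u^*\lambda_iu)$ have a common nonzero
subprojection. On its range $u^*\lambda_iu\ge\lambda_{i+1}$ fails. \q

Elements with the same distribution need not be unitarily equivalent. The next
lemma overcomes this.

\begin{lem}\label{conj}
Let $a\in\bA$ and $b\in\A$ be selfadjoint with $D_a=D_b$. Then $uau^*\in\A$ for
some unitary $u\in\bA$.
\end{lem}

\pf Take successively finer finite partitions $\mathcal P_m$ of an interval
containing the spectrum of $b$ into intervals of length at most $2^{-m}$. Choose
the endpoints outside the countable set of eigenvalues of $b$ in $\bA$. We
construct unitary conjugates $b_m\in\A$ of $b$ and unitaries $u_m\in\bA$ with
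$$u_m\chi_I(a)u_m^*=\chi_I(b_m)\qquad(I\in\mathcal P_m).$$
Projections with equal center-valued traces are equivalent, so we can start
with $b_1=b$.

Given $b_m$ and $u_m$, put
$M=\bigoplus_{I\in\mathcal P_m}\chi_I(b_m)\bA\chi_I(b_m)$. There is a unitary
$w\in M$ with $w\chi_J(b_m)w^*=u_m\chi_J(a)u_m^*$ for all
$J\in\mathcal P_{m+1}$. The $C^*$-algebra $M\cap\A$ contains $f(b_m)\A f(b_m)$
whenever $f$ is continuous and supported inside some $I$. By the choice of
endpoints it is weakly dense in $M$. Kaplansky's theorem gives a unitary
$w'\in M\cap\A$ with $\norm{w'-w}_2\le2^{-m}$. Put $b_{m+1}=w'b_mw'^*$ and
$u_{m+1}=w'w^*u_m$. These have the required property, and
$$\norm{b_{m+1}-b_m}\le2^{-m},\qquad\norm{u_{m+1}-u_m}_2\le2^{-m}.$$
Hence $u_m$ converges $*$-strongly to a unitary $u$. Since
$\norm{u_mau_m^*-b_m}\le2^{-m}$, we get $uau^*=\lim b_m\in\A$. \q

Call $\Lambda\in M_N(\A)_+$ an {\em $N$-truncation} of $K\in\Sc_+$ if
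\begin{equation}\label{trunc}
D_{\Lambda(x)}(t)=\min\{D_{K(x)}(t),N\}\qquad(x\in X,\ t>0).
\end{equation}

\begin{prop}\label{red}
If every $K\in\Sc_+$ has an $N$-truncation for every $N$, then $\A$ admits weak
diagonalization for every measure.
\end{prop}

\pf Let $K$ be strictly positive and $c>\norm K$. Take an $N$-truncation
$\Lambda$ of $K$ and a $1$-truncation $\lambda'$ of $c1_N-\Lambda$. Put
$\lambda_N=c-\lambda'\in\A_+$. For $0<t<c$,
$$T_x\chi_{[t,\infty)}(\lambda_N(x))=1-D_{\lambda'(x)}(c-t)
=\bigl(T_x\chi_{[t,\infty)}(\Lambda(x))-N+1\bigr)_+ .$$
Taking right limits in $t$, we see that the $\lambda_i(x)$ satisfy
(\ref{slice}) with $D=D_{K(x)}$. So they are ordered in each fiber. Hence
$u^*\lambda_iu\ge\lambda_{i+1}$ for all unitaries $u\in\A$, and by Kaplansky's
theorem for all unitaries $u\in\bA$.

We claim that $\sum_iD_{\lambda_i}=D_K$ over $\bA$. With $f$ and $w$ as in
(\ref{ped}), put $b=\sum_j(ww^*)_{jj}-\sum_if(\lambda_i)\in\A$. Both sums are
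finite, and $T_x(b(x))=0$ for every $x$. By the theorems of Dixmier and
Kaplansky, $b(x)$ is a $\norm\cdot_2$-limit of sums of commutators in $A(x)$.
Lift such sums to $\A$ and patch them by a partition of unity. This shows that
$b$ is a $\norm\cdot_2$-limit of sums of commutators in $\A$, so $T(b)=0$.
Letting $f$ increase to $\chi_{(t,\infty)}$ proves the claim.

By Lemma \ref{ord}, the $i$-th ``eigenvalue'' given by Theorem \ref{W} has the
same distribution as $\lambda_i$. By Lemma \ref{conj}, multiplying $U$ by a
diagonal unitary moves all the ``eigenvalues'' into $\A$. \q

\section{A linear estimate for almost commuting operators}\label{ac}

For non-simple fibers we need to connect nearby points of a unitary orbit by
paths of small diameter. The proof combines interlacing of spectral
projections, as in Bratteli, Elliott, Evans and Kishimoto \cite{BEEK}, with the
Fourier smoothing used by Kishimoto \cite[Section 4]{Ki}. Recall that stable
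rank one passes to corners and matrix algebras and implies cancellation of
projections.

\begin{prop}\label{orbit}
There is an absolute constant $C$ with the following property. Let $A$ be
unital with $tsr(A)=1$, and let $a,b\in A$ be unitarily equivalent selfadjoint
elements with finite spectrum. Then there is a path of unitaries $w_s\in A$
with $w_0=1$, $w_1bw_1^*=a$ and
$$\norm{w_sbw_s^*-a}\le C\norm{a-b}\qquad(0\le s\le1).$$
\end{prop}

We start with two facts that are essentially known (cf.\ \cite{Br,ST}).

\begin{lem}\label{two}
Let $A$ be unital with $tsr(A)=1$, let $a,b\in A$ be selfadjoint with finite
spectrum, and let $\Delta>0$.
\begin{enumerate}
\item[\rm(i)] If $a=ubu^*$ for a unitary $u$, then $u$ can be chosen homotopic
to $1$.
\item[\rm(ii)] If
$P_{(2j+2)\Delta}(a)\le P_{(2j+1)\Delta}(b)\le P_{2j\Delta}(a)$ for all
$j\in\mathbb Z$, then $\norm{a-b}\le3\Delta$. If these relations hold with
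$\precsim$ in place of $\le$, then $\norm{a-ubu^*}\le3\Delta$ for some unitary
$u\in A$.
\end{enumerate}
\end{lem}

\pf (i) Write $u$ as a matrix with respect to the spectral projections of $b$.
After a small perturbation its first diagonal entry is invertible. Multiplying
by unipotent triangular matrices, we clear the rest of the first row and
column. Continuing in this way, we connect $u$ through invertibles to a
diagonal invertible, and then to a diagonal unitary $u'$. Replace $u$ by
$uu'^*$.

(ii) The inequalities give $P_{t+3\Delta}(a)\le P_t(b)$ and
$P_{t+3\Delta}(b)\le P_t(a)$ for all $t$. Integration gives the first claim.
For the second, use cancellation to choose projections
$Q_j\sim P_{(2j+1)\Delta}(b)$ between $P_{(2j+2)\Delta}(a)$ and
$P_{2j\Delta}(a)$. By cancellation again, the successive differences of the two
chains are equivalent. So one unitary carries every $P_{(2j+1)\Delta}(b)$ to
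$Q_j$. \q

\noindent{\bf Proof of Proposition \ref{orbit}.}
Assume $a\ne b$ and rescale so that $\norm{a-b}=\delta$, a small absolute
constant to be fixed below. It suffices to bound $\norm{w_sbw_s^*-a}$ by an
absolute constant. Put
$$p_j=P_{2j}(a),\quad q_j=P_{2j+1}(b),\quad E_j=p_j-p_{j+1},\quad
F_j=q_{j-1}-q_j .$$

\subsection*{First step: interlacing}

Fix a Schwartz function $f$ with $\int f=1$ whose Fourier transform is
supported in $(-1,1)$. Put $y=\int f(t)e^{ita}e^{-itb}\,dt$. Then
$y=1+O(\delta)$, where the implied constants here and below are absolute.
Moreover $\chi_I(a)\,y\,\chi_J(b)=0$ when $\dist(I,J)\ge1$. Therefore
$$(1-p_j)q_j=O(\delta),\quad p_{j+1}(1-q_j)=O(\delta),\quad
yF_j=(E_{j-1}+E_j)yF_j .$$
Thus $q_j=p_{j+1}+E_jq_jE_j+O(\delta)$. Functional calculus in $E_jAE_j$ gives
projections $q'_j=q_j+O(\delta)$ with $p_{j+1}\le q'_j\le p_j$. The projections
$F'_j=q'_{j-1}-q'_j$ have sum $1$, and $F'_j\le E_{j-1}+E_j$.

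Put $z=\sum_jF'_jyF_j$. The $j$-th term of $y-z=\sum_j(1-F'_j)yF_j$ is
$O(\delta)$ and lies in $(E_{j-1}+E_j)AF_j$. Terms with indices of the same
parity have orthogonal left supports and orthogonal right supports. Hence
$z=1+O(\delta)$, whatever the number of terms. Fix $\delta\le1$ so small that
all this applies and $\norm{z-1}\le1/10$.

Let $\overline b=\sum2jF_j$ and $b'=\sum2jF'_j$. Then
$\|\overline b-b\|\le1$, and $\norm{b'-a}\le3$ by Lemma \ref{two}(ii). Since
$z\overline b=b'z$, we get $\norm{[z,b]}\le6$. Put $z_s=1+s(z-1)$ and
$v_s=z_s(z_s^*z_s)^{-1/2}$. As $\norm{1-z_s^*z_s}<1/4$, the binomial series
bounds $\norm{[v_s,b]}$ by an absolute constant. From $zF_j=F'_jz$ we get
$v_1F_jv_1^*=F'_j$. So the path $v_sbv_s^*$ ends at an element $b_1$ with
$P_{2j+1}(b_1)=q'_j$.

\subsection*{Second step: rotations inside the blocks}

The equivalent projections $P_{2j}(b_1)$ and $p_j$ both lie between $q'_j$ and
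$q'_{j-1}$. By cancellation, $P_{2j}(b_1)-q'_j$ and $p_j-q'_j$ are unitarily
equivalent in $F'_jAF'_j$. By Lemma \ref{two}(i), a unitary path in
$\bigoplus F'_jAF'_j$ starting at $1$ moves $b_1$ to an element $b_2$ with
$P_{2j}(b_2)=p_j$ for all $j$.

Now $b_2E_j$ and $aE_j$ have equivalent spectral projections in $E_jAE_j$. By
Lemma \ref{two}(i) again, a unitary path in $\bigoplus E_jAE_j$ starting at $1$
moves $b_2$ to $a$. In both rotations the blocks are spectral projections for
intervals of length $2$, so the element moves by at most $2$. \q

\begin{cor}
Let $A$ be unital with $RR(A)=0$, $tsr(A)=1$ and connected unitary groups in
all corners. Let $h\in A$ be selfadjoint and $u\in A$ unitary, with
$\norm{[u,h]}<\delta$. Then $u$ is connected to $1$ by unitaries $u(t)$ with
$\norm{[u(t),h]}<(3C+2)\delta$.
\end{cor}

\pf Take a selfadjoint $a$ with finite spectrum and $\norm{a-h}<\delta$, and
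apply the proposition to $b=uau^*$. The path $w_su$ leads from $u$ to the
commutant of $a$, whose unitary group is connected. \q

The exponent $1$ is optimal, because the path contains $u$. Proposition 2.1 of
\cite{M3} has the exponent $1/4$, expected there to be the best possible, and a
constant depending on $\norm h$. For the related problem of two unitary
matrices with vanishing obstruction, the exponent $2/5$ is obtained in
\cite{DHK}.

\section{Diagonalizing operators over higher-dimensional bases}\label{main}

In a fiber with trace $\tau$ put $\rk v=\tau(P_0(v^*v))=\tau(P_0(vv^*))$. We
consider two classes of fibers.
\begin{itemize}
\item[(S)] $A(x)$ is simple, $\tau_x$ is its only tracial state, and strict
comparison holds: if $a,b\in(A(x)\otimes\Kc)_+$ and $\rk a<\rk b$, then for
each $\sigma>0$ there is $r\in A(x)\otimes\Kc$ with $(a-\sigma)_+=r^*br$.
\item[(R)] $RR(A(x))=0$, $tsr(A(x))=1$, and $T_x(p)\le T_x(q)$ implies
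$p\precsim q$ for projections in matrix algebras over $A(x)$.
\end{itemize}
Condition (M) implies (R) and $K_1(A(x))=0$. If $B(x)$ is a factor, then (R)
implies (S), since hereditary subalgebras have approximate units of
projections. The class (S) also contains the irrational rotation algebras and
the Jiang--Su algebra, which do not satisfy (M).

The local condition on the field is the following.
\begin{itemize}
\item[(P)] For every $x_0\in X$, all $m,n\ge1$ and every continuous field of
projections $p(x)\in M_m(A(x))$ defined near $x_0$, there is a continuous field
of projections $q(x)\in M_n(A(x))$ with
\begin{equation}\label{P}
T_x(q(x))=\min\{T_x(p(x)),n\}
\end{equation}
for all $x$ near $x_0$.
\end{itemize}
Under (S), such a $q$ always exists when $\tau_{x_0}(p(x_0))\ne n$. If the
trace exceeds $n$, take $q=1_n$. If it is less than $n$, extend a
subequivalence $p(x_0)\precsim1_n$ to a neighborhood.

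\begin{thm}\label{mainthm}
Suppose that one of the following holds.
\begin{enumerate}
\item[\rm(a)] All fibers satisfy {\rm(S)}, $\dim X<\infty$, and the set of $x$
with $\dim A(x)<\infty$ has dimension at most $3$.
\item[\rm(b)] All fibers satisfy {\rm(R)}, and either $\dim X\le1$, or
$\dim X=2$ and $K_1(A(x))=0$ for all $x$.
\end{enumerate}
Then $\A$ admits weak diagonalization for every measure if and only if {\rm(P)}
holds.
\end{thm}

\begin{cor}
Suppose that {\rm(a)} holds and each $\tau_x$ is injective on $K_0(A(x))$. Then
$\A$ admits weak diagonalization for every measure.
\end{cor}

Indeed, if $\tau_{x_0}(p(x_0))=n$, then $p$ is stably equivalent to $1_n$ at
$x_0$, hence near $x_0$, and (\ref{P}) holds with $q=1_n$.

\medskip
The proof of the theorem needs several lemmas. Let $V$ be $1_N\Sc$ or
$M_N(\A)_{sa}$, and let $V(x)$ be its image in the fiber. A family of sets
$\Omega(x)\subset V(x)$ is {\em open} if $\{(x,v):v(x)\in\Omega(x)\}$ is open
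in $X\times V$. The first lemma adapts to fields a selection principle of
Uspenskij and Gutev \cite{Us,Gu}.

\begin{lem}\label{sel}
Let $\dim X\le d$, and let $\Omega_0(x)\subset\dots\subset\Omega_d(x)$ be open
families of nonempty sets. Suppose that for $j<d$ each continuous map
$S^j\to\Omega_j(x)$ extends to a map of the $(j+1)$-ball into
$\Omega_{j+1}(x)$. Then some $v\in V$ has $v(x)\in\Omega_d(x)$ for all $x$.
\end{lem}

\pf A continuous map from a ball to $V(x)$ lifts to $V$. The lift can be
prescribed on the boundary, because the kernel of $V\to V(x)$ is convex.

Consider finite covers of $X$ by closed sets whose interiors still cover $X$.
In the nerve of such a cover, let $\Sigma_x$ be the simplex spanned by the sets
containing $x$. Then $\Sigma_y\subset\Sigma_x$ for $y$ near $x$. We construct
covers $\mathcal U_j$ and continuous maps $g_j$ from the $j$-skeletons of their
nerves to $V$, such that $g_j(s)(x)\in\Omega_j(x)$ for $s$ in the $j$-skeleton
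of $\Sigma_x$. For $j=0$ this is possible by openness.

Given $g_j$ and $x$, extend $g_j$ from the $j$-skeleton of $\Sigma_x$ to a map
$g^x$ on its $(j+1)$-skeleton with $g^x(s)(x)\in\Omega_{j+1}(x)$. For $y$ in a
neighborhood $W_x$ of $x$ we have $\Sigma_y\subset\Sigma_x$ and
$g^x(s)(y)\in\Omega_{j+1}(y)$ for all $s$. Let $\mathcal U_{j+1}$ refine both
$\mathcal U_j$ and $\{W_x\}$, and let $r$ be a simplicial refinement map to the
nerve of $\mathcal U_j$. Put $g_{j+1}=g_jr$ on the $j$-skeleton. On a
$(j+1)$-simplex put $g_{j+1}=g^xr$, where $W_x$ contains one of its vertices.

As $\dim X\le d$, there is a continuous map $\kappa$ from $X$ to the
$d$-skeleton of the nerve of $\mathcal U_d$ with $\kappa(x)\in\Sigma_x$. The
section $v(x)=g_d(\kappa(x))(x)$ is locally approximable by elements of $V$, so
it lies in $V$. \q

An open subset $\Omega$ of a Banach space is {\em $d$-dense} if every
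continuous map from $[0,1]^d$ to the space is a uniform limit of continuous
maps into $\Omega$.

\begin{lem}\label{gp}
Let $\Omega(x)$ be an open family. Suppose that $X$ is a countable union of
closed finite-dimensional sets $F$ such that $\Omega(x)$ is $(\dim F)$-dense
for $x\in F$. Then the set of $v\in V$ with $v(x)\in\Omega(x)$ for all $x$ is
dense in $V$.
\end{lem}

\pf For each $F$, the set of $v$ with $v(x)\in\Omega(x)$ on $F$ is open. By
Baire's theorem it suffices to show that it is dense. Fix $v_0\in V$ and
$\e>0$, and let $\Omega'(x)$ be the intersection of $\Omega(x)$ with the open
$\e$-ball about $v_0(x)$.

Let $x\in F$ and $j<\dim F$. A map $S^j\to\Omega'(x)$ extends to a map of the
$(j+1)$-ball into the $\e$-ball. Approximate the extension by a map into
$\Omega'(x)$, so closely that the old and new boundary maps are linearly
homotopic in $\Omega'(x)$. Thus Lemma \ref{sel} applies over $F$ with all
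$\Omega_j=\Omega'$, and gives a section $v'$ over $F$. Extend $v'-v_0|_F$ to
$X$ with norm less than $\e$. \q

The next lemma is the source of both restrictions on dimension in (a).

\begin{lem}\label{fib}
Let $(A,\tau)$ satisfy {\rm(S)}, let $a\in(A\otimes\Kc)_+$ and $t>0$. Suppose
that $p=\chi_{[t,\infty)}(a)$ has $\tau(p)<N$. Working in the unitization, put
$b=(t-a)_+$ and
$$\Omega=\{v\in1_N(A\otimes\Kc):\ v^*v+b\mbox{ is invertible}\}.$$
If $A=M_k$, then $\Omega$ is $d$-dense for $d\le2k(N-\tau(p))+1$, and in
particular for $d\le3$. If $A$ is infinite-dimensional, then $\Omega$ is
$d$-dense for every $d$.
\end{lem}

\pf If $A=M_k$, then $v\in\Omega$ exactly when $v$ is injective on the range of
$p$, which has dimension $l=k\tau(p)<kN$. The non-injective linear maps
$\mathbb C^l\to\mathbb C^{kN}$ form a finite union of submanifolds of real
codimension at least $2(kN-l+1)$. The claim follows by transversality.

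Let $A$ be infinite-dimensional. Its weak closure $B$ is a ${\rm II}_1$ factor.
Choose $t'\in(0,t)$ with $\theta=N-\tau(P_{t'}(a))>0$, and put
$\gamma=3^{-d}\theta$. Let $\e\in(0,1)$ and let
$v:Y=[0,1]^d\to1_N(A\otimes\Kc)$ be continuous.

\smallskip\noindent{\em Step 1: making the kernel small.}
Choose a partial isometry $w\in B\overline\otimes B(\ell^2)$ with $ww^*=p$ and
$q=w^*w\le1_N$. The elements $v(y)w$ lie in the ${\rm II}_1$ factor $M=M_N(B)$.
Popa's theorem \cite{Po} states that every separable subalgebra of the tracial
ultrapower $M^\omega$ is free from some Haar unitary of $M^\omega$. Let
$u=(u_n)$, with $u_n\in M$ unitary, be a Haar unitary free from the algebra
generated by all the $v(y)w$.

Let $c=v(y)w$. For $|\zeta|=1$ the unitary $\zeta u$ is again Haar and free
from $c$. So the trace of the kernel projection of $c+\e\zeta u$ does not
depend on $\zeta$. These kernels are eigenspaces of $u^*c$ for distinct
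eigenvalues. Each of them meets the closed span of finitely many others
trivially, so their traces add up to at most $N$. Hence all these traces are
zero. Thus $c+\e u$ is injective, and
\begin{equation}\label{rank}
\rk(v(y)w+\e uq)=\tau(q)=\tau(p)\qquad(y\in Y).
\end{equation}

By Kaplansky's theorem, applied to $u_nw^*$, there are contractions
$r_n\in1_N(A\otimes\Kc)$ with $\norm{r_nw-u_nq}_2<1/n$. Suppose that for each
$n$ there is $y_n$ with $\rk((v(y_n)+\e r_n)w)\le\tau(p)-\gamma$. These
elements represent $v(y)w+\e uq$ with $y=\lim_\omega y_n$. The rank of an
element of $M^\omega$ is at most the limit of the ranks of its representatives,
so this contradicts (\ref{rank}). Hence for some $n$ the map $v_1=v+\e r_n$
satisfies $\rk(v_1(y)p)>\tau(p)-\gamma$ on $Y$.

Let $g$ be continuous, equal to $0$ on $[0,t']$ and to $1$ on $[t,\infty)$. Put
$v_2=v_1g(a)$ and $h=v_2^*v_2+b$. Since $p$ is the kernel projection of $b$ and
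$g(a)p=p$, we have
$$\rk v_2(y)\le N-\theta,\qquad\tau(\chi_{\{0\}}(h(y)))<\gamma\qquad(y\in Y).$$

\smallskip\noindent{\em Step 2: removing the kernel.}
The projection $\chi_{[0,\eta]}(h(y))$ has finite trace for $\eta<t$. By
(\ref{weyl}) and compactness of $Y$, there is a positive $\eta<\min\{t,\e^2\}$
for which this trace is less than $\gamma$ for all $y$. Then
$c(y)=(\eta-h(y))_+$ lies in $A\otimes\Kc$, and
$$\rk c(y)<\gamma,\qquad\norm{c(y)}\le\eta,\qquad h(y)+c(y)\ge\eta .$$

Let $\sigma>0$. Take a fine cubical grid $\{y_i\}$ in $Y$, and let
$\varphi_i^2$ be the usual partition of unity by products of tent functions. We
may assume that $v_2$ and $c$ vary by less than $\sigma$ on the support of each
$\varphi_i$. Call $j\ne i$ a neighbor of $i$ if $\varphi_i\varphi_j\ne0$. Each
$i$ has at most $3^d-1$ neighbors.

We choose $z_i\in1_N(A\otimes\Kc)$ with $z_i^*z_i=(c(y_i)-\sigma)_+$ one after
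another. Put
$$e_i=v_2(y_i)v_2(y_i)^*+\sum z_jz_j^*\in M_N(A),$$
the sum being over the neighbors of $i$ already treated. Then
$$\rk e_i\le N-\theta+(3^d-1)\gamma=N-\gamma .$$
So $e'_i=(\sigma^21_N-e_i)_+$ has rank at least $\gamma$. By strict comparison
$(c(y_i)-\sigma)_+=r^*e'_ir$ for some $r$, and we put $z_i=(e'_i)^{1/2}r$. Then
$z_i^*e_iz_i\le\sigma^2z_i^*z_i\le\sigma^2$. Hence
$\norm{v_2(y_i)^*z_i}\le\sigma$, and $\norm{z_j^*z_i}\le\sigma$ for the earlier
neighbors $j$.

Put $z(y)=\sum_i\varphi_i(y)z_i$. Then $z^*z=c+O(\sigma)$ and
$v_2^*z=O(\sigma)$, with constants depending only on $d$. For small $\sigma$ we
get $\norm z<\e$ and
$$(v_2+z)^*(v_2+z)+b=h+c+O(\sigma)\ge\eta/2 .$$
Thus $v_2+z$ takes values in $\Omega$.

Finally, an element $v'$ lies outside $\Omega$ exactly when some state vanishes
on both $v'^*v'$ and $b$. A state vanishing on $b$ has $1-g(a)$ in its left
kernel. So adding $v_1(1-g(a))$ does not affect membership in $\Omega$. Hence
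$v_1+z$ takes values in $\Omega$, and $\norm{v_1+z-v}<2\e$. \q

For $\A=C(X)$ the next lemma is a case of the embedding theorem of Robert and
Tikuisis \cite{RT}. Related results on comparison, stable rank and
$K$-stability for infinite-dimensional algebras with strict comparison, and for
fields of them, are in \cite{SV,Self,EHS}. We do not use them.

\begin{lem}\label{emb}
Assume {\rm(a)}. Let $L\in\Sc_+$ satisfy $D_{L(x)}(t)<N$ for all $x$ and all
$t>0$. Then $L=w^*w$ for some $w\in1_N\Sc$.
\end{lem}

\pf Fix $t>0$, and let $\Omega(x)$ be the set of Lemma \ref{fib} for $a=L(x)$.
This is an open family. By upper semicontinuity there is $\theta>0$ with
$\tau_x(\chi_{[t,\infty)}(L(x)))\le N-\theta$ on $X$. Choose $k$ with
$2k\theta\ge\dim X$.

The set $Z=\{x:\dim A(x)\le k^2\}$ is closed, because linear independence of
sections is an open condition. We have $\dim Z\le3$, and $\Omega(x)$ is
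$3$-dense on $Z$. The complement of $Z$ is a countable union of closed sets,
and there $\Omega(x)$ is $(\dim X)$-dense. By Lemma \ref{gp}, the $v\in1_N\Sc$
with $v^*v+(t-L)_+$ invertible are dense.

In the Banach space $E=\overline{1_N\Sc L}$ consider the open sets
$$G_m=\{w\in E:\dist(L,\Sc w)<1/m\}.$$
We show that they are dense. Let $w_0\in E$. Let $g$ be continuous, equal to
$0$ on $[0,t]$, linear on $[t,2t]$ and equal to $1$ afterwards. Take $t<1/m$ so
small that $w_0g(L)$ is close to $w_0$. Choose $v$ close to $w_0$ with
$v^*v+(t-L)_+\ge\delta>0$. Then $w=vg(L)\in E$ is close to $w_0$, and
$w^*w\ge\delta g(L)^2$. So the closed left ideal $\overline{\Sc w}$ contains
$g(L)$, and hence $(L-t)_+$. Thus $w\in G_m$.

By Baire's theorem some $w_1\in E$ has $\overline{\Sc w_1}=\overline{\Sc L}$.
Let $w_1=u|w_1|$ be its polar decomposition in $\Sc^{**}$. Since
$L^{1/2}\in\overline{|w_1|\Sc}$, the element $w=uL^{1/2}$ lies in $1_N\Sc$, and
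$w^*w=L$. \q

\subsection*{Sufficiency in case (a)}

By Proposition \ref{red} it is enough to construct an $N$-truncation of a given
$K\in\Sc_+$. Put
$$r(x)=\inf\{t>0:D_{K(x)}(t)<N\}.$$
We claim that $r$ is continuous.

If $t>r(x_0)$, then $\tau_x(\chi_{[t,\infty)}(K(x)))<N$ at $x_0$, and so near
$x_0$. There $r\le t$.

Let $0<t<r(x_0)$. If $D_{K(x_0)}(t)>N$, the same holds near $x_0$, and there
$r\ge t$. Otherwise $D_{K(x_0)}=N$ on $[t,r(x_0))$. As $\tau_{x_0}$ is
faithful, $K(x_0)$ has no spectrum in $(t,r(x_0))$. For $t'$ in this gap,
$P_{t'}(K(x))$ is a continuous field of projections near $x_0$, equivalent to
one in a matrix algebra. Apply (P) to it with $n=N$. The resulting $q$ equals
$1_N$ at $x_0$, hence near $x_0$. So $D_{K(x)}(t')\ge N$ and $r(x)\ge t'$ near
$x_0$. This proves the claim.

Now $L=(K-r)_+\in\Sc$ satisfies $D_{L(x)}(t)=D_{K(x)}(r(x)+t)<N$ for $t>0$.
Write $L=w^*w$ as in Lemma \ref{emb}, and put $\Lambda=ww^*+r1_N$. Then
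$D_{\Lambda(x)}(t)$ equals $N$ for $t<r(x)$, and equals $D_{K(x)}(t)\le N$ for
$t\ge r(x)$. This is (\ref{trunc}). \q

\subsection*{Sufficiency in case (b)}

Here we construct the truncation by successive approximation, following the
scheme of Michael's selection theorem \cite{Mi}. Put
$F_x(t)=\min\{D_{K(x)}(t),N\}$ for $t>0$ and $F_x(t)=N$ for $t<0$, and make
$F_x$ right continuous at $0$. For decreasing center-valued functions on
$\mathbb R$ put
$$\rho(D,D')=\inf\{s>0:\ D(t+s)\le D'(t),\ D'(t+s)\le D(t)
\mbox{ for all }t\}.$$
For $a\in M_N(A(x))_{sa}$ we compute $D_a$ in $M_N(B(x))$, and set
$$\rho_x(a)=\rho(D_a,F_x),\qquad W_x(\e)=\{a:\rho_x(a)<\e\}.$$
By (\ref{weyl}), $\rho_x(a)$ is $1$-Lipschitz both in $a$ and in $K(x)$.

\begin{lem}
For each $\e>0$ the sets $W_x(\e)$ are nonempty and form an open family.
\end{lem}

\pf Fix $x_0$ and $\eta>0$. By real rank zero, near $x_0$ the operator $K$ is
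at distance less than $\eta$ from a sum $\sum_l\alpha_lp_l$. Here the
$\alpha_l>0$ are constants and $p_1\le p_2\le\dots$ are finitely many fields of
projections. Let $q_l$ be given by (P) for $p_l$ and $n=N$. By (R),
$q_l(x_0)\precsim q_{l+1}(x_0)$. Replacing the $q_l$ by equivalent fields near
$x_0$, we may assume $q_1\le q_2\le\dots\le1_N$. Then $c=\sum_l\alpha_lq_l$
satisfies $\rho_x(c(x))<\eta$ near $x_0$. In particular the sets are nonempty.

Let $a\in M_N(\A)_{sa}$. Near $x_0$ it is at distance less than $\eta$ from a
combination $a'$ of orthogonal fields of projections with constant real
coefficients. Put $s=\rho_{x_0}(a(x_0))+2\eta$, so that
$\rho(D_{a'(x_0)},D_{c(x_0)})<s$. The defining inequalities for this $s$ are
finitely many inequalities between traces of spectral projections. By (R) they
come from subequivalences, so they persist near $x_0$. There
$\rho_x(a(x))\le s+2\eta$. Thus $\rho_x(a(x))$ is upper semicontinuous in $x$.
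Being Lipschitz in $a$, it is jointly upper semicontinuous. \q

Let $c\in W_x(\e)$ have finite spectrum, and let $O\subset W_x(\e)$ be its
unitary orbit. Approximating $a$ by elements with finite spectrum and applying
(R) and Lemma \ref{two}(ii) with $\Delta=2\e$, we get
\begin{equation}\label{seven}
\dist(a,O)<7\e\qquad(a\in W_x(\e)).
\end{equation}

\begin{lem}\label{conn}
There is an absolute constant $C_1\ge1$ with the following property. Let $j=0$,
or let $j=1$ and $K_1(A(x))=0$. Then each continuous map $\phi:S^j\to W_x(\e)$
extends to a map of the ball into $W_x(C_1\e)$ whose image has diameter at most
$C_1(\e+\diam\phi(S^j))$.
\end{lem}

\pf Write $A=M_N(A(x))$. For $j=0$, join the two points to $O$ by segments,
using (\ref{seven}), and apply Proposition \ref{orbit}.

Let $j=1$. Nagisa, Osaka and Phillips \cite{NOP} proved that
$tsr(C([0,1],A))=1$ whenever $A$ is unital, $RR(A)=0$, $tsr(A)=1$ and
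$K_1(A)=0$. This has two consequences. First, each corner $pAp$ has connected
unitary group, since a segment between two unitaries can be approximated by a
path of invertibles. Second, $tsr(C(S^1,A))=1$. Indeed, add a small constant to
a loop to make its initial value invertible, approximate it by a path of
invertibles, and close up this path inside a small ball of invertibles.

Subdivide $S^1$ into arcs on which $\phi$ varies by less than $\e$. By
(\ref{seven}) and Proposition \ref{orbit}, there is a loop
$\psi(s)=w(s)\psi(0)w(s)^*$ in $O$, $s\in[0,1]$, with
$\norm{\psi-\phi}\le(15C+8)\e$. Here $w$ is a unitary path with $w(0)=1$. The
unitary $w(1)$ lies in the commutant of $\psi(0)$, whose unitary group is
connected. So we may take $w$ to be a loop.

Thus $\psi$ and the constant $\psi(0)$ are unitarily equivalent in $C(S^1,A)$.
Proposition \ref{orbit}, applied to this algebra, contracts $\psi$ inside $O$,
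within distance $C\diam\psi(S^1)$ of $\psi(0)$. Combine this with the linear
homotopy from $\phi$ to $\psi$. \q

Fix $\e_0>\norm K$ and put $\e_m=2^{-m}\e_0$. We construct
$a_m\in M_N(\A)_{sa}$ with $a_m(x)\in W_x(\e_m)$ for all $x$, starting from
$a_0=0$. Put $R_0=7$ and $R_{j+1}=R_j+C_1(1+2R_j)$. Given $a_m$, consider the
open families
$$\Omega_j(x)=\{a\in W_x(C_1^{j-2}\e_{m+1}):\ \norm{a-a_m(x)}<R_j\e_m\},
\qquad0\le j\le\dim X.$$
They are nonempty by (\ref{seven}), applied with $\e=\e_m$ and
$c\in W_x(C_1^{-2}\e_{m+1})$. By Lemma \ref{conn} they satisfy the hypothesis
of Lemma \ref{sel}. This gives $a_{m+1}$ with
$\norm{a_{m+1}-a_m}\le R_2\e_m$.

The limit $\Lambda=\lim a_m$ has $\rho_x(\Lambda(x))=0$. By right continuity
$D_{\Lambda(x)}=F_x$, so $\Lambda$ is an $N$-truncation of $K$. Proposition
\ref{red} now applies. \q

\subsection*{Necessity}

Assume weak diagonalization for every measure, and let $x_0,p,n$ be as in (P).
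In case (a) we may assume $\tau_{x_0}(p(x_0))=n$. Put
$$K_0=\diag\{10^{-1},10^{-2},\dots\},\qquad K=\varphi p+K_0,$$
where $\varphi\ge0$ is a cut-off function equal to $1$ near $x_0$. Then $K$ is
strictly positive for every measure. For $x$ near $x_0$ the spectrum of $K(x)$
omits $1/2$, and $P_{1/2}(K(x))\sim p(x)$.

Given a sequence $x_k\to x_0$, take a measure with atoms at $x_0$ and at all
$x_k$. Let $\lambda_i\in\A$ be ``eigenvalues'' of $K$, and put
$\Lambda=\diag\{\lambda_1,\dots,\lambda_n\}$. Evaluation at an atom $x$ extends
to a normal surjection $\bA\to B(x)$. So by Lemma \ref{ord} the equality
(\ref{trunc}) holds at every atom. Hence $q=P_{1/2}(\Lambda)$ is a continuous
field of projections near $x_0$ satisfying (\ref{P}) at $x_0$ and at $x_k$ for
large $k$.

The equivalence class of $q(x_0)$ does not depend on the sequence. In case (a)
we have $q(x_0)=1_n$, and in case (b) the class is determined by its trace. So
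any two of these fields $q$ are equivalent near $x_0$. Fix one of them. It
satisfies (\ref{P}) eventually along every sequence tending to $x_0$, and hence
on a neighborhood of $x_0$. This completes the proof of Theorem
\ref{mainthm}. \q

\section{Examples: sharpness of the hypotheses}\label{ex}

In all the examples the fibers are AF algebras satisfying (M), and weak
diagonalization fails for every measure. We use one test. Suppose that $\A$
admits weak diagonalization for some measure, and let $p\in M_m(\A)$ be a
projection. The spectrum of $p+K_0$, and so that of each of its ``eigenvalues''
$\lambda_i\in\A$, omits $1/2$. By Lemma \ref{ord}, the projections
$q_i=P_{1/2}(\lambda_i)\in\A$ satisfy
\begin{equation}\label{test}
T(q_i)=\min\{1,(T(p)-i+1)_+\},\qquad
\sum_i\overline\tau(q_i)=\overline\tau(p).
\end{equation}

\subsection{Condition (P) is needed over an interval}\label{ex1}

Let $\A$ consist of the $f\in C([-1,1],M_2)$ that are diagonal on $[-1,0]$,
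with the normalized matrix trace. The fibers are $\mathbb C^2$ and $M_2$. For
$p=e_{11}\oplus e_{11}$, formula (\ref{test}) forces $q_2(x)=e_{11}$ for $x<0$
and $q_2(x)=0$ for $x>0$. This contradicts the continuity of $q_2$. So (M)
alone does not imply weak diagonalization, even in dimension one.

\subsection{A field satisfying (M) and (P) in dimension three}

{\em The fibers.} Let $\Pi=\prod_{k\ge1}M_{2k}\otimes M_2$, with the trace
$\sum_k2^{-k}{\rm tr}_{4k}$. Let $J$ be its ideal of null sequences. For
$a\in\Kc$ put $\kappa(a)=(a^{(2k)}\otimes1)_k$, where $a^{(2k)}$ is the upper
left $2k\times2k$ corner of $a$. Then $I=J+\kappa(\Kc)$ is a $C^*$-algebra and
$I/J\cong\Kc$. Put $e=\kappa(e_{11})$. Define $*$-homomorphisms
$\pi_\pm:M_2\to\Pi$ by
\begin{align*}
\pi_+(b)_k&=\diag(b,\dots,b)\otimes1,\\
\pi_-(b)_k&=\diag(0,b,\dots,b,0)\otimes1+e_{2k,2k}\otimes b,
\end{align*}
where the zeros are $1\times1$ blocks. Their images multiply $I$ into itself,
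and $\pi_+(1)=1$, $\pi_-(1)=1-e$. Put
$$A_0=I+\mathbb C1,\qquad A_\pm=I+\pi_\pm(M_2)\supset A_0.$$
These algebras are extensions of AF algebras, hence AF. Each has weak closure
$\Pi$.

Let $A$ be $A_0$, $A_+$ or $A_-$, and let $f$ be $1$, $f_+=\pi_+(e_{11})$ or
$f_-=\pi_-(e_{11})$ respectively. Then $K_0(A)$ is generated by $K_0(J)$, $[e]$
and $[f]$. In the $k$-th coordinate $e$ has rank $2$, and $f$ has rank $4k$,
$2k$ or $2k-1$. So an element of $K_0(A)$ is determined by its sequence of
ranks.

Suppose that $j+\alpha[f]+\beta[e]$, with $j\in K_0(J)$, has nonnegative ranks.
Then $\alpha>0$, or $\alpha=0\le\beta$. Modulo $J$ the projection $f$ dominates
projections in $\Kc$ of every finite rank. So our element is represented by a
projection modulo $J$. Lifting it and changing finitely many coordinates, we
see that the element is positive.

Thus $K_0(A)\to K_0(\Pi)$ is an order embedding. The rank sequences are
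eventually affine in $k$, so the minimum of two of them eventually agrees with
one of them. Hence the image is a sublattice, and (M) holds.

\smallskip\noindent{\em The field.}
Let $X=X_+\cup X_-$ be the suspension of $Y=\mathbb RP^2$, where $X_\pm$ are
the two cones. Let $L$ be the nontrivial complex line bundle over $Y$. Since
$2c_1(L)=0$, there is a unitary isomorphism
$L\otimes\mathbb C^2\cong Y\times\mathbb C^2$. A unit vector $\xi\in L_y$
therefore gives $u_\xi\in U(2)$, depending linearly on $\xi$. The automorphism
$\beta_y={\rm Ad}\,\pi_+(u_\xi)$ of $A_0$ depends only on $y$. Put
$$\A=\{(a_+,a_-):\ a_\pm\in C(X_\pm,A_\pm),\ a_+(y)\in A_0,\
a_-(y)=\beta_y(a_+(y))\mbox{ on }Y\}.$$
This is a continuous tracial field with fibers $A_0$ and $A_\pm$. The rank
sequence of a local field of projections is locally constant. So (P) follows
from (M) by extending a projection from one fiber.

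\smallskip\noindent{\em The obstruction.}
For a projection $r$, let $L\otimes r$ denote the tensor product of $r$ with a
matrix-valued projection on $Y$ representing $L$. By construction
$\beta(e)\sim L\otimes e$. Consider the projection $p_0=(L\otimes1)\oplus e$
over $C(Y,A_0)$.

Over $A_+$ we have $1\sim f_+\oplus f_+$. As $L\oplus L$ is trivial, $p_0$ is
equivalent over $C(Y,A_+)$ to a constant projection. Over $A_-$ we have
$1\oplus e\sim(f_-\oplus e)\oplus(f_-\oplus e)$. So
$\beta(p_0)\sim L\otimes(1\oplus e)$ is equivalent over $C(Y,A_-)$ to a
constant projection. Equivalent projections are homotopic in a larger matrix
algebra. Hence $p_0$ and $\beta(p_0)$ extend over the cones, and give a
projection $p\in M_m(\A)$ with ranks $4k+2$.

If $\A$ admitted weak diagonalization, (\ref{test}) would give a projection
$q_2\in\A$ with all ranks equal to $2$. Its values have class $[e]$. So they
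lie in $I$, and their images in $I/J=\Kc$ have rank one. These images define
line bundles $\ell_\pm$ over the cones $X_\pm$, which must be trivial. But the
map $\xi\otimes h\mapsto\diag(u_\xi,u_\xi,\dots)h$ is an isomorphism
$L\otimes\ell_+|_Y\cong\ell_-|_Y$. So $L$ is trivial, a contradiction.

\subsection{Factorial fibers in dimension four and in infinite dimension}

Nontrivial fields of CAR algebras over an infinite-dimensional base were
constructed by Hirshberg, R\o rdam and Winter \cite{HRW}, using characteristic
classes in the manner of Villadsen \cite{Vi}. We use the same kind of infinite
tensor product, but need one without projections.

\begin{prop}
There are a field with fiber $M_2$ over $S^4$, and a field with fiber the CAR
algebra over a compact metrizable space, with the following properties. The
only projections in $\A$ are $0$ and $1$, while $M_2(\A)$ contains a projection
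of constant trace $1/2$.
\end{prop}

Both fields satisfy (M), (S) and (P). By (\ref{test}), neither admits weak
diagonalization.

\medskip
\pf Let $\gamma$ be the tautological complex $2$-plane bundle over
$\mathbb HP^N$. We have $H^*(\mathbb HP^N;\mathbb Q)=\mathbb Q[s]/(s^{N+1})$,
and the Chern roots of $\gamma$ are $\pm t$ with $t^2=s$.

Let $E$ be a bundle of rank $r$ over a finite product $Z$ of such spaces. Put
$R=H^*(Z;\mathbb Q)$, and let $P_E(z)\in R[z]$ be the monic polynomial whose
formal roots are the Chern roots of $E$. Call $E$ {\em rigid} if for no field
$\mathbb F\supset\mathbb Q$ is $P_E$ a product of two monic polynomials of
positive degree over $R\otimes\mathbb F$. A rigid bundle has no proper nonzero
subbundle. The bundle $\gamma$ over $\mathbb HP^1=S^4$ is rigid: a product of
two linear factors of $z^2-s$ would have constant term in $(s)^2=0$.

We claim that if $E$ is rigid, then so is $E\boxtimes\gamma$ over
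$Z\times\mathbb HP^N$ for some $N$. Its polynomial is $P_E(z-t)P_E(z+t)$,
reduced modulo $s^{N+1}$. Suppose that it factors for every $N$. Some pair of
degrees occurs for infinitely many $N$. A factorization with these degrees in
formal power series in $s$ is a countable system of polynomial equations over
$\mathbb Q$ in the coefficients. Each finite subsystem is solvable in some
field, so the equations generate a proper ideal. The quotient by a maximal
ideal containing it is a field $\mathbb F$ for which
$$P_E(z-t)P_E(z+t)=Q_1Q_2\quad\mbox{over }R\otimes\mathbb F[[s]],$$
with $Q_1,Q_2$ monic of positive degree.

Modulo the nilradical of $R$ the left side is $(z^2-s)^r$. Since $z^2-s$ is
irreducible over $\mathbb F((s))$, each $Q_i$ reduces to $(z^2-s)^{r_i}$ with
$r_i>0$. Now pass to the Artinian local ring $R\otimes\mathbb F((t))$. By
Hensel's lemma $Q_i=Q_i^+Q_i^-$, with $Q_i^\pm$ monic and reducing to
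$(z\mp t)^{r_i}$. Uniqueness in Hensel's lemma gives $P_E(z-t)=Q_1^+Q_2^+$.
This contradicts the rigidity of $E$ and proves the claim.

We thus obtain numbers $N_1=1,N_2,N_3,\dots$ such that all the bundles
$E_n=\gamma\boxtimes\dots\boxtimes\gamma$ over
$\prod_{i\le n}\mathbb HP^{N_i}$ are rigid. The algebras
$\A_n=\Gamma(\End E_n)$ have no nontrivial projections. Neither has their
inductive limit $\A_\infty$ under $a\mapsto a\otimes1$, which is a continuous
field of CAR algebras over $\prod_i\mathbb HP^{N_i}$.

Finally, $\gamma\oplus\gamma$ has a nowhere vanishing section over $S^4$. This
gives a projection of trace $1/2$ in $M_2(\A_1)\subset M_2(\A_\infty)$. So
$\A_1$ and $\A_\infty$ are the required fields. \q

We have not decided whether the hypothesis $K_1(A(x))=0$, which is contained
in (M), can be removed from the two-dimensional case of Theorem
\ref{mainthm}(b).

\end{document}
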